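# Ergodicity and Thermalization in a Dynamical Model of Any Number of Interacting Particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system of $n$ bosons with a smooth, non-random two-body interaction is proved to thermalize. The particles are massless, move on a closed hyperbolic surface, and are coupled through their energy densities. For every $n\ge2$ the classical flow is ergodic when the coupling $g$ is positive and below a threshold independent of $n$. In the semiclassical limit, the occupation numbers of almost all eigenstates follow an explicit law, which differs from the Bose–Einstein distribution by $O(1/n+g^2)$. The corresponding temperature is always lower than the canonical one, and the difference can persist as $n\to\infty$.

---

Statistical mechanics is expected to describe an isolated system because interaction destroys every constant of motion except the energy. For quantum eigenstates this expectation raises two questions. The first is whether a given two-body interaction makes the occupation numbers of an eigenstate depend on its energy alone. The second is how close the resulting distribution is to the Bose–Einstein (BE) one, and at which temperature, when the number $n$ of particles is finite.

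Borgonovi, Guarneri, Izrailev and Casati [1] studied both questions numerically for the two coupled spins of Feingold and Peres [2]. In the chaotic region they found stable occupation numbers, well fitted by a BE law. The fitted temperature differed from the canonical one, which they related to the small number of particles. Numerical and heuristic studies of random two-body interactions give a similar picture [3–5].

Proofs are much scarcer. Eigenstate thermalization is established for Wigner matrices [6], which have no particle structure, while Srednicki's derivation for hard spheres [7] rests on Berry's conjecture. For dynamical models one has the quantum ergodicity theorem [8], but it assumes ergodicity of the classical flow. For arbitrary $n$ this assumption has been verified for hard cores [9], and quantum ergodicity is known for ergodic billiards [10]. Some smooth potentials with two degrees of freedom are ergodic too [11], but smoothing a hard core can create stable islands [12]. The work closest to ours is by Dolgopyat and Liverani [13]. They show that the energies of coupled geodesic flows diffuse in the limit of vanishing coupling, without obtaining ergodicity at fixed coupling.

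In this Letter we answer both questions for an explicit family of Hamiltonians, for two particles and for any larger number, with no randomness and no ergodic hypothesis. The main step is classical. We know of no earlier proof of ergodicity for smooth pair interactions and arbitrary $n$.

We begin with the model and its classical motion. Let $\mathcal M$ be a closed, connected, oriented surface of curvature $-1$. Particle $i$ has position $q_i\in\mathcal M$, momentum $p_i$ and energy $e_i=|p_i|$, and

$$H=H_0+V=\sum_{i=1}^n e_i+\lambda\sum_{i<j}e_ie_j\,w(q_i,q_j),\qquad\lambda>0. \tag{1}$$

One may think of photons in a chaotic cavity filled with a nonlocal Kerr medium. Terms linear in $|p_i|$ were used in [13] as a low-energy regularization; here they define the model.

The kernel $w$ is any smooth symmetric function, with $0\le w\le1$, that is **not of the form** $w_1(q)+w_1(q')$. Some condition is needed, since for constant $w$ every $e_i$ is conserved. By rescaling momenta, the motion at energy $E$ depends only on $g=\lambda E$.

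**Theorem 1.** *There is $g_0\in(0,1/2]$, depending only on $\mathcal M$ and $w$, such that for every $n\ge2$ and $0<g<g_0$ the flow of (1) on $H=E$ is ergodic for the microcanonical measure. It has the Kolmogorov property, and in particular is mixing.*

*Proof.* We show that stable and unstable manifolds connect all points of the energy surface, and then apply a theorem of Burns and Wilkinson [14]. The integrals along these manifolds used below are periodic cycle functionals in the sense of [15]. The use of a topological argument to establish accessibility follows [16].

Set $E=1$ and $\lambda=g\le1/2$, so that $3/4\le H_0\le1$. Constants $C$, and the symbols $O$ and $o$ for $g\to0$, are uniform in $n$ and in the phase point.

*(i) Partial hyperbolicity.* The position and direction of particle $i$ form a point $\xi_i$ of the unit tangent bundle $Y=\Gamma\backslash PSL_2(\mathbb R)$. The geodesic flow and the two horocycle flows are right multiplications by $a_t$, $h^s_r$, $h^u_r$, with generators $X,S,U$. They satisfy $h^s_ra_t=a_th^s_{re^{-t}}$ and $h^u_ra_t=a_th^u_{re^{t}}$.

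Particle $i$ moves with Hamiltonian $e_i[1+g\sum_{j\ne i}e_jw(q_i,q_j)]$, so

$$\dot\xi_i=X+g\sum_{j\ne i}e_jZ(\xi_i,\xi_j),\qquad \dot e_i=-g\,e_i\sum_{j\ne i}e_jF(\xi_i,\xi_j). \tag{2}$$

Here $Z$ is a fixed smooth vector field in its first argument, linear in $w$ and its gradient. The function $F=X_1w$ is the geodesic derivative of $w$ in its first argument. No energy reaches zero, so the flow is complete on the connected manifold $\Sigma=\{H=1,\ \text{all }e_i>0\}$. The Liouville measure is $\prod_i d\xi_i\,e_i\,de_i$.

To obtain a closed manifold, write $e_i=|y_i|^2$ with $y_i\in\mathbb R^4$, and set $\dot y_i=-\frac g2y_i\sum_{j\neq i}e_jF(\xi_i,\xi_j)$. The lifted flow $\Phi^t$ is smooth and commutes with rotations of each $y_i$. It preserves $\prod d\xi_i\,d^4y_i$, because the radial part of $d^4y$ is proportional to $e\,de$. Its energy surface $\tilde\Sigma\simeq Y^n\times S^{4n-1}$ is therefore closed and carries a smooth invariant volume.

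A tangent vector $\zeta$ has $S$-, $U$- and $X$-components, each in $\mathbb R^n$, and a component $\delta y$. Give the first three the maximum norm and $\delta y$ the Euclidean norm, and let $\|\zeta\|$ be the largest of the four. The linearized equation is $\dot\zeta=(A_0+A(t))\zeta$, where $A_0$ equals $-1,1,0,0$ on the four blocks. Since $\sum_je_j\le1$ and $\sum_j|y_j\cdot\delta y_j|\le|\delta y|$, we have $\|A(t)\|\le Cg$.

Apply the roughness theorem for exponential dichotomies [17] to $A_0\pm1/2$. Its constants do not depend on the dimension. For small $g$ it gives a continuous invariant splitting $E^s\oplus E^c\oplus E^u$ with

$$\|D\Phi^{t}|_{E^s}\|,\ \|D\Phi^{-t}|_{E^u}\|\le Ce^{-3t/4},\qquad\|D\Phi^{\pm t}|_{E^c}\|\le Ce^{t/4}\qquad(t\ge0). \tag{3}$$

Moreover, $E^s$ and $E^u$ are graphs of slope at most $Cg$ over the $S$- and $U$-components. The invariant form $dH$ vanishes on both, so the splitting restricts to $\tilde\Sigma$. For large $T$, which may depend on $n$, the map $\Phi^T$ is partially hyperbolic. It is also center bunched, because $3/4>2\cdot\frac14$.

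*(ii) Energy changes along the leaves.* For $r\in\mathbb R^n$, take the vector field in $E^s$ whose $S$-components equal $r$. It is smooth along each stable leaf. Following it for unit time defines a *stable leg* from $x$ to a point $x'$, which depends continuously on $x$ and $r$. Unstable legs are defined in the same way. All legs below have $\max_i|r_i|$ bounded independently of $n$.

By the slope bound and Gronwall's inequality, $\xi_i'$ is within $O(g)$ of $\xi_ih^s_{r_i}$. By (3), the orbits of $x$ and $x'$ approach each other like $e^{-3t/4}$. Since $|y_i(t)|\ge|y_i|e^{-Cgt}$, it follows that $e_i'(t)/e_i(t)\to1$. Integrating (2) gives

$$\ln\frac{e_i'}{e_i}=g\int_0^\infty\sum_{j\ne i}\Big[e_j'(t)F(\xi_i'(t),\xi_j'(t))-e_j(t)F(\xi_i(t),\xi_j(t))\Big]dt. \tag{4}$$

For an unstable leg the upper limit is $-\infty$. The integrand is at most $Ce^{-3|t|/4}$ in modulus, so (4) is $O(g)$.

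On any fixed time interval, each $\xi_j(t)$ and $\xi_j'(t)$ is within $O(g)$ of the corresponding free orbit. The ratios $e_j(t)/e_j$ and $e_j'(t)/e_j$ are $1+O(g)$ there. The tail of the integral is uniformly small. Hence (4) equals $g\sum_{j\ne i}e_jP(\xi_i,\xi_j;r_i,r_j)+o(g)$, where

$$P(\xi,\eta;r,r')=\int_0^{\pm\infty}\big[F(\xi h_ra_t,\eta h_{r'}a_t)-F(\xi a_t,\eta a_t)\big]dt. \tag{5}$$

We take $h=h^s$ with the upper sign and $h=h^u$ with the lower one. In both cases $P$ is continuous.

Now consider a chain of boundedly many legs. Let $\gamma_i$ be the broken horocyclic path that particle $i$ would follow at $g=0$. Let $\mathcal P(\gamma_i,\gamma_j)$ be the sum of (5) over the legs. Then $\xi_i'$ is within $O(g)$ of the end of $\gamma_i$, and

$$\ln(e_i'/e_i)=g\sum_{j\ne i}e_j\,\mathcal P(\gamma_i,\gamma_j)+o(g). \tag{6}$$

The functional $\mathcal P$ is additive under concatenation and changes sign when both paths are reversed.

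*(iii) A loop that transfers energy.* Take two particles at $\xi_0$ and $\eta_0$. Move the first to $\xi_1=\xi_0h^u_r$, then the second to $\eta_1=\eta_0h^s_{r'}$. Then move the first back, and finally the second. With $F_{kl}(t)=F(\xi_ka_t,\eta_la_t)$, the four terms (5) add up to

$$\mathcal P(\gamma_1,\gamma_2)=I(\xi_0,\eta_0;r,r')=\int_{-\infty}^{\infty}(F_{11}-F_{10}-F_{01}+F_{00})\,dt. \tag{7}$$

Also $\mathcal P(\gamma_2,\gamma_1)=-I$. Indeed, $X_1w+X_2w$ is the time derivative of $w$, whose double difference vanishes as $t\to\pm\infty$.

We claim that $I$ is not identically zero. Expand $w=\sum w_{kl}\,\varphi_k\otimes\varphi_l$ in real orthonormal Laplace eigenfunctions. By hypothesis, $w_{kl}\ne0$ for some nonconstant $\varphi_k,\varphi_l$.

Let $\Pi_k$ be the orthogonal projection in $L^2(Y)$ onto the closed span of the right translates of $\varphi_k$. It commutes with translations. The average of such a translate over directions is a multiple of $\varphi_k$, by the mean value property. Hence $\Pi_k\varphi_{k'}=\delta_{kk'}\varphi_k$.

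Suppose $I\equiv0$. The integral (7) converges uniformly in $(\xi_0,\eta_0)$, so we may apply $\Pi_k\otimes\Pi_l$ to it. This gives $\int f_1(t)f_2(t)\,dt=0$, where

$$f_1(t)=(X\varphi_k)(\xi_1a_t)-(X\varphi_k)(\xi_0a_t),\qquad f_2(t)=\varphi_l(\eta_1a_t)-\varphi_l(\eta_0a_t).$$

Replacing $(\eta_0,r')$ by $(\eta_0a_\tau,r'e^{-\tau})$ shows that $\int f_1(t)f_2(t+\tau)\,dt=0$ for every $\tau$. We have $|f_1|\le C\min(1,e^t)$ and $|f_2|\le C\min(1,e^{-t})$. Multiplying by $e^{z\tau}$ and integrating over $\tau$, we find

$$\int f_1(t)e^{-zt}dt\ \int f_2(t)e^{zt}dt=0,\qquad0<\operatorname{Re}z<1.$$

Both factors are analytic, so $f_1\equiv0$ or $f_2\equiv0$.

The choices of $(\xi_0,r)$ and $(\eta_0,r')$ are independent. Thus either $X\varphi_k$ or $\varphi_l$ is invariant under a horocycle flow, and is constant because horocycles are dense [18]. If $X\varphi_k$ is constant, it vanishes since its mean is zero, and then $\varphi_k$ is constant. Both cases are contradictions, which proves the claim.

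Fix $\xi_*,\eta_*,r_*,r_*'$ with $I_*=I(\xi_*,\eta_*;r_*,r'_*)\ne0$. For $v\in[-1,1]$, run the loop with $r=r_*\max(v,0)$, and then the reversed loop with $r=r_*\max(-v,0)$. Keep $r'=r'_*$ in both. The resulting value $J(v)$ of $\mathcal P(\gamma_1,\gamma_2)$ is continuous, with $J(0)=0$ and $J(\pm1)=\pm I_*$. We call the first particle the *control* and the second the *driver*.

*(iv) Accessibility.* The four-leg word $\omega(z)=h^u_{z_1}h^s_{1+z_2}h^u_{z_3}h^s_{-1}$ is a local diffeomorphism at $z=0$, with $\omega(0)=1$. Its derivatives there are $U$, $S$ and $\mathrm{Ad}(h^s_1)U$, which are independent. Since $Y$ is compact and connected, all particles can be moved simultaneously to arbitrary prescribed points of $Y$ by boundedly many legs, up to an error $O(g)$.

At $z=0$ the path $\omega$ retraces itself. We can therefore fix $\delta>0$ such that $|\mathcal P|\le|I_*|/400$ for any two such paths with parameters in $[-\delta,\delta]^3$. We also require that $z\mapsto\xi\omega(z)$ be a chart on $[-2\delta,2\delta]^3$ for every $\xi$.

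Given $x\in\Sigma$, divide the particles into groups $\mathcal A$ and $\mathcal B$, with total energies $e_{\mathcal A}$ and $e_{\mathcal B}$. If some particle has energy at least $H_0/3$, let it alone form $\mathcal B$. Otherwise add particles to $\mathcal B$ until $e_{\mathcal B}\ge H_0/3$, which leaves $e_{\mathcal A}\ge H_0/3$. Thus $e_{\mathcal B}\ge1/4$, and either $|\mathcal B|=1$ or $e_{\mathcal A}\ge1/4$. Label the particles so that $1\in\mathcal B$.

Starting from a lift of $x$, we build a chain with parameters $v_i\in[-1,1]$, where $v_1=0$, and $z_i\in[-\delta,\delta]^3$. The positions named below refer to the free paths.

1. Move $\mathcal A$ to $\xi_*$ and $\mathcal B$ to $\eta_*$. Run the double loop, with every $i\in\mathcal A$ a control with parameter $v_i$ and all of $\mathcal B$ drivers. Then retrace the initial move.
2. If $|\mathcal B|>1$, repeat this with the roles of the groups exchanged.
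3. Move every particle by $\omega(z_i)$.

The number of legs is bounded independently of $n$. In stages 1 and 2, the initial moves cancel against their retracings in $\mathcal P$. Two controls, or two drivers, only go back and forth together and contribute zero.

Put $J_i=J(v_i)$ and $D_i=g^{-1}\ln[(e_i'/e_1')/(e_i/e_1)]$ for $i\ne1$. By (6), the first two stages contribute, up to $o(1)$,

$$\begin{aligned}D_j&=e_{\mathcal A}J_j &&(j\in\mathcal B,\ j\ne1),\\ D_i&=e_{\mathcal B}J_i+\sum_{k\in\mathcal A}e_kJ_k-\sum_{j\in\mathcal B}e_jJ_j &&(i\in\mathcal A).\end{aligned} \tag{8}$$

Write this linear system as $D=\Lambda J$. We check that $\|\Lambda^{-1}\|\le40$ in the maximum norm.

The first line gives $|J_j|\le4\|D\|$. Hence $D_i'=D_i+\sum_{\mathcal B}e_jJ_j$ satisfies $|D'_i|\le5\|D\|$. Multiplying the second line by $e_i$ and summing gives $\sum_{\mathcal A}e_kJ_k=\sum_{\mathcal A}e_iD_i'/H_0$, which has modulus at most $5\|D\|$. Therefore $|J_i|\le10\|D\|/e_{\mathcal B}\le40\|D\|$.

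Stage 3 changes $D$ by at most $|I_*|/200+o(1)$. Write the final positions as $\xi_i'=\xi_i\omega(z_i')$. For $g$ below a threshold independent of $n$ and $x$, the full chain satisfies

$$|(\Lambda^{-1}D)_i-J(v_i)|\le|I_*|/2,\qquad\|z_i'-z_i\|_\infty\le\delta/2.$$

The map $(v,z)\mapsto(\Lambda^{-1}D,z')$ is continuous on a cube of dimension $4n-1$. On the two faces where one parameter is extreme, the corresponding component has opposite signs and is bounded away from zero. By the Poincaré–Miranda theorem, the image contains a neighborhood of the origin.

The $\xi_i$ and the ratios $e_i/e_1$ are coordinates on $\Sigma$. Hence every point near $x$ can be reached from $x$ by projected stable and unstable legs. Being so connected is an equivalence relation, by rotation invariance. Its classes are open and $\Sigma$ is connected, so there is only one class.

*(v) Ergodicity.* Let a subset of $\Sigma$ belong to the Pinsker algebra of the time-$T$ map, which contains all invariant sets. Its lift belongs to the Pinsker algebra of $\Phi^T$. By Brin and Pesin [19], the lift agrees up to null sets with a union of stable leaves, and also with a union of unstable leaves.

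Theorem 5.1 of [14] applies to $C^2$, partially hyperbolic, center bunched diffeomorphisms of compact manifolds. It states that the Lebesgue density points of a set with these two properties form a union of entire stable leaves, and also of entire unstable leaves. In our case the density points are also rotation invariant. By (iv), they include either every point above $\Sigma$ or none. The original set thus has measure one or zero. ∎

We now quantize the model. The single-particle levels $\varepsilon_s$ are the eigenvalues of $\hat e=\hbar\sqrt{-\Delta}$, and

$$\hat H=\sum_i\hat e_i+\lambda\sum_{i<j}(\hat e_i\hat e_j)^{1/2}\,w(q_i,q_j)\,(\hat e_i\hat e_j)^{1/2}. \tag{9}$$

We take the Friedrichs extension from smooth functions. Since $\hat H\ge\hat H_0$, its spectrum is discrete. Let $\psi_m$ be any orthonormal eigenbasis of the symmetric subspace, with energies $E_m$. The occupation numbers are $n_s(E_m)=\langle\psi_m|\hat n_s|\psi_m\rangle$. The proof below applies equally to the antisymmetric subspace.

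The classical counterpart of these numbers is the microcanonical density $\nu_E(\varepsilon)$ of $e_1$, which can be written explicitly. Put $t=\varepsilon/E$, and write $e_j=E\sigma\pi_j$ for $j\ge2$, with $\sum_j\pi_j=1$. Define

$$W_1=\sum_{j\ge2}\pi_jw(q_1,q_j),\qquad W_2=\sum_{2\le j<k}\pi_j\pi_kw(q_j,q_k).$$

The condition $H=E$ reads $1-t=\sigma(1+gtW_1)+g\sigma^2W_2$. Integrating $\delta(E-H)$ over $\sigma$ gives

$$\nu_E(\varepsilon)\propto t\left\langle\frac{\sigma^{2n-3}}{1+gtW_1+2g\sigma W_2}\right\rangle,\qquad0\le t\le1. \tag{10}$$

Here $\sigma$ is the nonnegative root. The average is over uniform positions and over the simplex with weight $\prod_j\pi_j$. For two particles,

$$\nu_E(\varepsilon)\propto\varepsilon\,(E-\varepsilon)\iint\frac{dq\,dq'}{[1+\lambda\varepsilon\,w(q,q')]^2}. \tag{11}$$

**Theorem 2.** *Fix $n\ge2$ and $0<E_*<g_0/\lambda$, and let $N_\hbar$ be the number of eigenstates with $E_m\le E_*$. For every bounded continuous function $f$,*

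$$\lim_{\hbar\to0}\frac1{N_\hbar}\sum_{E_m\le E_*}\Big|\frac1n\sum_sf(\varepsilon_s)\,n_s(E_m)-\int f(\varepsilon)\,\nu_{E_m}(\varepsilon)\,d\varepsilon\Big|^2=0. \tag{12}$$

Thus, apart from a vanishing fraction of eigenstates, the occupation distribution of each individual eigenstate is fixed by its energy. At $E=0$ we read $\nu_E$ as a point mass at zero.

*Proof.* We follow the standard quantum ergodicity argument [8,20], taking care of the singularities at $p_i=0$. Constants may now depend on $n$. Let $\Omega=\{p_i\ne0\text{ for all }i\}$, and let $\hat b$ be a semiclassical quantization of $b\in C_c^\infty(\Omega)$.

Choose $\chi\in C_c^\infty(0,\infty)$ equal to one near all values of the $e_i$ on the support of $b$, and put $\hat\chi=\prod_j\chi(\hat e_j)$. Multiplication by $w$ does not enlarge wavefront sets. So in products of $\hat H$ with $\hat b$, we may insert $\hat\chi$ next to every power of $\hat e_i$, with smoothing errors $O(\hbar^\infty)$. The resulting factors are pseudodifferential, and the usual calculus [20] gives

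$$\hat H\hat b=\widehat{Hb}+O(\hbar),\qquad\frac i\hbar[\hat H,\hat b]=\widehat{b'}+O(\hbar), \tag{13}$$

where $b'$ is the derivative of $b$ along the flow. The errors are $O(\hbar)$ in operator norm and $O(\hbar^{1-2n})$ in trace norm.

We next need the Weyl law

$$(2\pi\hbar)^{2n}\sum_m\phi(E_m)\langle\psi_m|\hat b|\psi_m\rangle\longrightarrow\frac1{n!}\int\phi(H)\,b\;dq\,dp. \tag{14}$$

For $\phi(E)=(E-z)^{-1}$ with $z$ nonreal, (13) shows that $\phi(\hat H)\hat b$ is the quantization of $\phi(H)b$ up to the stated errors. The symmetrizer supplies the factor $1/n!$. Nontrivial permutations contribute $o(\hbar^{-2n})$ to the trace, since the kernel of $\hat b$ concentrates within distance $O(\hbar)$ of the diagonal. Linear combinations of resolvents are uniformly dense in $C_0(\mathbb R)$, so (14) holds for continuous compactly supported $\phi$.

For such $\phi$, Eq. (14) also holds for the identity operator and for $f(\hat e_1)$ with $f\in C_c^\infty(0,\infty)$. To see this, take $0\le\chi\le1$ with $\chi=1$ on $[\delta,R]$, and let $\hat\Pi$ be a bounded spectral window of $\hat H$. Then, as $\hbar\to0$,

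$$\operatorname{Tr}\hat\Pi(1-\hat\chi)\le C\hbar^{-2n}\big(R^{-1}+\delta^2R^{2n-2}\big).$$

The first term comes from $\hat H\ge\hat H_0$, which bounds both the rank of $\hat\Pi$ and the probability that some $\hat e_j$ exceeds $R$. The second counts free states with all energies at most $R$ and one below $\delta$. Letting $\delta\to0$ and then $R\to\infty$ removes the cutoff. Since level sets of $H$ have zero volume, $\phi$ may also be cut off sharply at $E_*$.

Now let $f\in C_c^\infty(0,\infty)$ and $\bar f(E)=\int f\nu_E$, which is continuous by (10). The commutator in (13) has zero expectation in every eigenstate. So the $m$-th term of (12) is at most

$$\Big\|\Big(f(\hat e_1)-\bar f(E_m)-\frac i\hbar[\hat H,\hat b]\Big)\psi_m\Big\|^2.$$

Expand the square and use (13) and (14). The upper limit in (12) is then at most

$$\frac1{\operatorname{Vol}\{H\le E_*\}}\int_{H\le E_*}|f(e_1)-\bar f(H)-b'|^2\,dq\,dp. \tag{15}$$

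By Theorem 1 and the mean ergodic theorem, the time averages of $f(e_1)-\bar f(H)$ tend to zero in $L^2$ of this region. Approximate this function in $L^2$ by $u\in C_c^\infty(\Omega)$, and set

$$b=-\int_0^T(1-t/T)\,u\circ\Phi^t\,dt,$$

where $\Phi^t$ now denotes the flow of (1). Then $b\in C_c^\infty(\Omega)$ and $b'=u-T^{-1}\int_0^Tu\circ\Phi^t\,dt$. Hence (15) can be made arbitrarily small.

Both distributions in (12) have total mass one. The result therefore extends from $C_c^\infty(0,\infty)$ to bounded continuous $f$, by cutting off and approximating uniformly. ∎

We turn to the comparison with the BE distribution $n_s^{BE}=[e^{\beta(\varepsilon_s-\mu)}-1]^{-1}$, normalized by $\sum_sn_s^{BE}=n$. The level density is asymptotically proportional to $\varepsilon/\hbar^2$. As $\hbar\to0$ the fugacity therefore vanishes, and the BE energy distribution of one particle becomes

$$\nu^{BE}_\beta(\varepsilon)=\beta^2\varepsilon\,e^{-\beta\varepsilon}. \tag{16}$$

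We use two of the temperatures of Ref. [1], in their semiclassical form. The first matches the unperturbed energy: $2n/\beta_{BE}=n\int\varepsilon\,\nu_E\,d\varepsilon$. The second is the canonical one, defined by $\langle H\rangle_{\beta_c}=E$. Below, $\langle\cdot\rangle_E$ denotes a microcanonical average.

**Theorem 3.** *There are absolute constants $C$ and $n_0$ such that, for all $n\ge2$ and $0<g\le1/2$,*

$$\int|\nu_E-\nu^{BE}_{\beta_{BE}}|\,d\varepsilon\le C\Big(\frac1n+g^2\Big), \tag{17}$$

$$\frac1{\beta_c}-\frac1{\beta_{BE}}=\frac{\langle V\rangle_E+\langle V\rangle_{\beta_c}}{2n}>0. \tag{18}$$

*For $n\ge n_0$ one also has $\beta_{BE}/\beta_c\ge1+\frac g8\min w$.*

*Proof.* In (10), write $\sigma(t)=\sigma(0)(1-t)e^{k(t)}$, so that

$$k(t)=\ln\frac{1+g\sigma(0)W_2}{1+gtW_1+g\sigma(t)W_2}.$$

We have $0\le W_1\le1$ and $0\le W_2\le1/2$. Implicit differentiation gives $-(1+g)\le\sigma'\le0$, $|k'|\le g$ and $|k''|\le C$.

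Put $x=2nt$. Let $\mathcal R(x)$ be the quantity averaged in (10), divided by its value at $t=0$, with $\mathcal R=0$ for $x>2n$. Then

$$\mathcal R(x)=e^{(2n-3)[\ln(1-t)+k(t)]}\,(1+O(t))\le Ce^{-x/8}.$$

For $t\le1/2$ the exponent is $-\kappa x+O((x+x^2)/n)$, where $\kappa=1-k'(0)\in[1-g,1+g]$. For $t>1/2$ we have $x/n>1$. Therefore, for all $x\ge0$,

$$|\mathcal R(x)-e^{-\kappa x}|\le Cn^{-1}(x+x^2)e^{-x/8}.$$

The values at $t=0$ only reweight the average in (10). For large $n$, the law of $x$ is thus within $C/n$, in $L^1((1+x^2)dx)$, of a mixture of the laws $\nu^{BE}_\kappa$.

Expand this mixture to second order in $\theta=1/\kappa$ about its mean $\bar\theta$. The linear term averages to zero, so the mixture is within $Cg^2$ of $\nu^{BE}_{1/\bar\theta}$ in $L^1$. The true mean of $x$ is $2\bar\theta+O(1/n)$. This proves (17) for large $n$, and for bounded $n$ it follows by enlarging $C$. The same estimate gives $\langle e_1^2\rangle_E\le CE^2/n^2$.

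By definition, $2n/\beta_{BE}=E-\langle V\rangle_E$. The vector field $\sum_ie_i\partial_{e_i}$ has divergence $2n$ for the Liouville measure, and it maps $H$ to $H+V$. Integrating by parts against $e^{-\beta_cH}$ gives $2n/\beta_c=E+\langle V\rangle_{\beta_c}$. This proves (18) and shows that $\beta_{BE}/\beta_c\ge1+\langle V\rangle_E/E$.

Finally, $V\ge\frac\lambda2(\min w)(H_0^2-\sum_ie_i^2)$ and $H_0\ge3E/4$. With the bound on $\langle e_1^2\rangle_E$, this gives $\langle V\rangle_E\ge\frac18gE\min w$ for large $n$. ∎

The term $1/n$ in (17) cannot be improved. As $g\to0$, the law of $x$ becomes proportional to $x(1-x/2n)^{2n-3}$. At fixed $x$, its normalized density divided by $xe^{-x}$ equals

$$1-\frac{x^2-6x+6}{4n}+O(n^{-2}).$$

Theorem 3 also shows how a good BE fit can coexist with a different canonical temperature. For many particles and a strictly positive kernel, the interaction changes the shape of the distribution only at order $g^2$, but it separates the two temperatures at order $g$. This makes precise, for the present model, the energy renormalization proposed in [3,4].

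For the spins of Ref. [1], $H=L_z+M_z+L_xM_x$, the classical counterpart of (11) is equally explicit. Let both spins have length $L$, and let $\vec L$ have height $z$ and azimuth $\alpha$. At fixed $\vec L$, the quantity $M_z+L_xM_x$ is uniform on $[-K,K]$, with $K=L[1+(L^2-z^2)\cos^2\alpha]^{1/2}$. The microcanonical density of $z$ is therefore proportional to $\int d\alpha\,\mathbf 1_{\{|E-z|<K\}}/K$. At $E=0$ it is even in $z$ and increases with $|z|$, so it is not a BE law either.

In conclusion, every sufficiently weak, non-additive pair interaction of the form (1) makes the classical motion ergodic, with one threshold for all $n\ge2$. Almost all quantum eigenstates then have statistically stable occupation numbers, given by (10). Two particles suffice for this equilibrium, while at weak coupling the BE form is approached at the rate $1/n$. The disagreement with the canonical temperature is here caused by the interaction energy, and for a strictly positive kernel it does not disappear when particles are added.

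The quantum statements concern $\hbar\to0$ at fixed $n$, as in the semiclassical limit of Ref. [1], so the BE law appears in its dilute form. They describe occupation numbers summed over many levels, and they allow a vanishing fraction of exceptional eigenstates. We make no claim of ergodicity for the spin Hamiltonian, whose phase space contains regular regions, or for massive particles with ordinary potentials.
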